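\documentclass[preprint,aps,eqsecnum]{revtex4}
\usepackage{amssymb,amsmath,amsthm}

\def\R{\mathbb{R}}
\def\AA{\mathbb{A}}
\def\BB{\mathbb{B}}
\def\D{\mathcal{D}}
\def\A{\mathcal{A}}
\def\M{\mathcal{M}}
\def\Sch{\mathcal{S}}
\def\B{\mathcal{B}}
\def\V{\mathcal{V}}
\def\E{\mathcal{E}}
\def\I{\mathcal{I}}
\def\g{\mathfrak{g}}
\def\tr{{\rm tr}\,}
\def\cof{{\rm cof}\,}
\def\Res{{\rm Res}\,}
\def\res{{\rm res}\,}
\def\diag{{\rm diag}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Anisotropic Schr\"odinger maps and Landau-Lifshitz spin models
from Hamiltonian flows of curves and surfaces in Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Landau-Lifshitz spin model with arbitrary anisotropy is derived from
non-stretching curve flows in three-dimensional Lie groups with left-invariant
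metrics. The groups that can be used are shown to be exactly the unimodular
groups and hyperbolic space, with the anisotropy given by half of the Killing
form. The second Hamiltonian operator of the model is factorized into
first-order operators that come from the structure equation of the curve.
This solves a problem posed by Anco and Myrzakulov.
Their isotropic hierarchy of 2+1 dimensional vector models, dynamical maps and
surface flows is then extended to every anisotropy. The flows are indexed by
functions on an elliptic curve. They are proved to commute and to be
multi-Hamiltonian on a space of rapidly decaying spin fields, and a formula is
given for all of their Hamiltonians. Their Poisson brackets with the 1+1
Hamiltonians are computed and found to be multiples of the skyrmion number.
As a consequence, in a biaxial magnet one of the flows changes the energy at a
constant rate, which bounds the lifespan of solutions with nonzero skyrmion
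number.
\end{abstract}

\maketitle

\section{Introduction and Summary}

A classical spin chain can be pictured as a moving curve whose unit tangent is
the spin vector. For the isotropic Heisenberg model this curve is a vortex
filament in Euclidean space \cite{Has,Lak}, and the integrability of the model
can be read off from the structure equations of a frame along it.

Anco and Myrzakulov \cite{AncMyr} used this picture to derive the
bi-Hamiltonian structure of the Heisenberg hierarchy. By passing from curves to
surfaces, they obtained their main result, a bi-Hamiltonian hierarchy
\begin{equation}\label{iso}
S_t=\big(S\wedge D_x-S_xD_x^{-1}(S\wedge S_x)\cdot\ \big)^nS_y,
\qquad n=1,2,\ldots
\end{equation}
of 2+1 vector models, together with its constants of motion. They left open the
problem of finding a similar derivation for the Landau-Lifshitz model
\begin{equation}\label{LL}
S_t=S\wedge(S_{xx}+JS),\qquad |S|=1,
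\end{equation}
where $J$ is a constant symmetric matrix. The obstacle is that the second
Hamiltonian operator of \eqref{LL} contains $J$, which has no place in the frame
equations of a Euclidean curve. They suggested that a non-Euclidean setting
would be needed.

The algebraic side of \eqref{LL} is well developed. It has an elliptic Lax pair
\cite{Skl}, a hierarchy of symmetries \cite{Fuc,Hol}, and a bi-Hamiltonian
structure \cite{BarFokPap}. Demskoi and Sokolov \cite{DemSok} showed that it has
recursion operators of orders 2 and 3, related by the equation of an elliptic
curve, and they gave the corresponding Hamiltonian operators. A Lagrangian
multiform for the hierarchy has appeared recently \cite{NijZhaZha}. On the
geometric side, the isotropic theory has been carried over to spaces of constant
curvature \cite{Jur} and to Hermitian symmetric spaces \cite{AncAsa}.
In \cite{MyrNug}, equation \eqref{LL} is written as a motion of Euclidean curves
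by inserting nonlocal $J$-dependent terms into the frame evolution, so there the
anisotropy does not come from the ambient space.

This paper solves the problem of \cite{AncMyr} and extends the 2+1 theory of
that paper to arbitrary $J$.

Firstly, we determine all three-dimensional Lie groups with a left-invariant
metric in which \eqref{LL} arises from a local left-invariant curve flow
(Theorem~\ref{classify}). If $J$ has distinct eigenvalues, these geometries are
parameterized by the real points of the spectral curve of the model, other than
its branch points. The second Hamiltonian operator is then expressed through the
structure equations of two geometries, at conjugate points of the curve
(Theorem~\ref{operators}).

Secondly, we construct the anisotropic 2+1 hierarchy and prove that it is
commutative and multi-Hamiltonian, with explicit Hamiltonians
(Theorem~\ref{main}). Each flow is realized as a surface flow in each of the
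above geometries (Theorem~\ref{surfaces}). At $J=0$ we recover \eqref{iso}.
In \cite{AncMyr} the operator $D_x^{-1}$ is treated formally. Here it is a fixed
integral operator on a fixed phase space, and all boundary terms are accounted
for.

Lastly, we find an effect with no isotropic counterpart. When the skyrmion
number is nonzero, the 1+1 Hamiltonians need not be conserved by the 2+1 flows.
They drift linearly in time, at rates that we compute exactly
(Corollary~\ref{drift}).

Several ingredients are taken from earlier work. The Lie algebra $\g_+$ used
below is that of \cite{Hol,RoeMar}. The construction of recursion operators from
its multipliers is due to \cite{DemSok}, following \cite{GurKarSok}. Applying a
recursion operator to a transverse derivative is a standard source of 2+1
equations \cite{Cal,Bog}. Two-forms given by residues of a spectral problem
appear in \cite{KriPho}, and our formula for the Hamiltonians adapts the trace
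identity of \cite{Tu}. To our knowledge the classification, the factorization,
the Hamiltonians of the anisotropic 2+1 flows and the drift are new.

Section~II treats curve flows in Lie groups, section~III the Hamiltonian
operators, and section~IV the 1+1 hierarchy. The main results are in section~V,
and their formulation as surface flows is in section~VI. Section~VII has some
closing remarks. Three proofs are placed in appendices.

\section{Vector models and curve flows in Lie groups}

Let $G$ be a connected three-dimensional Lie group with a left-invariant metric.
An orthonormal basis identifies its Lie algebra with Euclidean $\R^3$, and the
bracket takes the form
\begin{equation}\label{bracket}
[a,b]=L(a\wedge b),\qquad L=L_s+\lambda\wedge ,
\end{equation}
where $L_s$ is a symmetric matrix and $\lambda$ is a vector. The Jacobi identity
is $L_s\lambda=0$. The group is unimodular iff $\lambda=0$, and it is hyperbolic
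space of curvature $-|\lambda|^2$ if $L_s=0$ and $\lambda\neq0$ \cite{Mil}.
We call $G$ {\em admissible} in these two cases.

Define a symmetric matrix $K$ from the Killing form by
$a\cdot Kb=-\frac12\tr({\rm ad}_a{\rm ad}_b)$. In the unimodular case $K$ is the
cofactor matrix $\cof L$, so $L=\diag(L_1,L_2,L_3)$ gives
$K=\diag(L_2L_3,L_3L_1,L_1L_2)$. In the hyperbolic case
$K=-\lambda\lambda^{T}$. In both cases, with $\nu=\det L$, direct substitution
shows that $\det K=\nu^2$ and
\begin{equation}\label{ids}
L(a\wedge Lb)=Ka\wedge b,\quad
L(La\wedge Lb)=\nu\, a\wedge b,\quad
LK=\nu,\quad \cof K=\nu L .
\end{equation}

Consider a flow of curves $r(t,x)$ in $G$ with arclength $x$. The components of
its tangent and velocity in the left-invariant frame are
\begin{equation}
S=r^{-1}r_x,\qquad h=r^{-1}r_t,\qquad |S|=1 .
\end{equation}
They obey the Maurer-Cartan structure equation
\begin{equation}\label{structure}
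S_t=\D h,\qquad \D h:=h_x+[S,h] .
\end{equation}
Conversely, any solution of \eqref{structure} on a rectangle determines $r$ up to
a left translation. Note that $\D$ is a derivation of the bracket.

Write $h=u+aS$ with $u\perp S$. Then $S\cdot\D h=a_x-\mathbf{k}\cdot u$, where
\begin{equation}
\mathbf{k}=S_x+S\wedge L^TS
\end{equation}
is, by Koszul's formula, the curvature vector of the curve. Thus the flow is
non-stretching iff $a_x=\mathbf{k}\cdot u$, and \eqref{structure} becomes
\begin{equation}\label{Aop}
S_t=\A_Lu,\qquad
\A_Lu:=\Pi\big(u_x+L(S\wedge u)\big)+S_xD_x^{-1}(\mathbf{k}\cdot u),
\end{equation}
with $\Pi$ the projection orthogonal to $S$. For $L=0$, this is the second
Hamiltonian operator of the Heisenberg model derived in \cite{AncMyr}.

\begin{theorem}\label{classify}
(i) There is a smooth function $h$ of $S$ and finitely many of its
$x$-derivatives for which \eqref{structure} is the Landau-Lifshitz model
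\eqref{LL} iff $G$ is admissible and
\begin{equation}\label{JK}
J=\mu-K
\end{equation}
for a constant $\mu$. In that case
\begin{equation}\label{LLflow}
h=S\wedge S_x+LS,
\end{equation}
up to the addition of a constant central element.

(ii) If $J$ has distinct eigenvalues, the solutions are exactly
$L=\nu(\mu-J)^{-1}$, where $(\mu,\nu)$ is a real point with $\nu\neq0$ on the
elliptic curve
\begin{equation}\label{curve}
\nu^2=\det(\mu-J).
\end{equation}
The group is locally $SU(2)$ on the unbounded component of this curve and
$SL(2,\R)$ on the oval.
\end{theorem}

The proof is in appendix~\ref{AppA}. An admissible group satisfying \eqref{JK}
will be called a {\em geometry for $J$}. Every $J$ has such geometries, since
$\mu$ can be taken larger than all of its eigenvalues. For $SU(2)$, the pair
$(S,h)$ is Sklyanin's Lax pair \cite{Skl} written in an orthonormal frame.

{\bf Ex.}
The flow \eqref{LLflow} can be written as
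\[
h=S\wedge\mathbf{k}+2\Pi L_sS+(S\cdot L_sS)S .
\]
In hyperbolic space it is therefore the vortex filament equation, and it yields
the easy-axis model $J=\lambda\lambda^T$. Euclidean space, the round sphere and
the Heisenberg group yield the isotropic model. The groups $E(1,1)$ and $E(2)$
yield the easy-axis and easy-plane models, respectively.

\section{Hamiltonian operators and recursion operators}

From now on $J=\diag(J_1,J_2,J_3)$, where the eigenvalues need not be ordered or
distinct, and $e=(0,0,1)$. Let $\Sch$ be the Schwartz space of the
$(x,y)$-plane. Our phase space is
\begin{equation}
\M=\{S:\R^2\to{\rm S}^2\ |\ S-e\in\Sch^3\},
\end{equation}
whose tangent vectors are the fields $X\in\Sch^3$ with $X\cdot S=0$. Double
integrals are over the plane. In this section $y$ is only a parameter and can be
dropped. We fix
\begin{equation}
D_x^{-1}=\tfrac12\Big(\int_{-\infty}^x-\int_x^{\infty}\Big),\qquad
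\B=D_x^{-1}\Sch,\qquad \V=\Sch^3+\B e .
\end{equation}
Functions in $\B$ have opposite limits at $x=\pm\infty$ and decay rapidly in $y$.
For $a,b\in\V$ we have $a\wedge b\in\Sch^3$, $S\wedge a\in\Sch^3$ and
$S\cdot a\in\B$. All maps below are finite compositions of products,
derivatives and integrals. Hence they are smooth on the Fr\'echet manifold $\M$,
and the usual calculus of differential forms applies.

It is convenient to treat all geometries at once by expanding at the point at
infinity of \eqref{curve}. In terms of formal Laurent series in $z$, put
\begin{equation}\label{formal}
\mu=z^{-2},\quad K=\mu-J,\quad
w=z^{-1}(1-z^2J)^{1/2},\quad \nu=\det w,\quad L=\nu K^{-1}.
\end{equation}
We write $w=\diag(w_1,w_2,w_3)$. Then $\cof L=K$ and $\det L=\nu$, so
\eqref{ids} holds, and
\begin{equation}
L^{-1}=z+z^3C+O(z^5),\qquad C=\tfrac12\tr J-J .
\end{equation}
Hereafter $[\ ,\ ]$ and $\D$ refer to this formal $L$. The data of an actual
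geometry will be written $L_0,\D_0,\mu_0,\nu_0$. The form
$\langle a,b\rangle=a\cdot Kb$ is invariant, because
$\langle a,[b,c]\rangle=\nu\det(a,b,c)$.

The matrices $\mu^j$ and $\mu^jL$ have leading terms $z^{-2j}$ and $z^{-2j-1}$.
So every vector series splits uniquely as $a=a_++a_-$, with parts in
\begin{equation}
\g_+=\R[\mu]^3\oplus L\,\R[\mu]^3,\qquad \g_-=z\,\R[[z]]^3 .
\end{equation}
The splitting acts on each component separately, so it preserves series with
coefficients in $\V$. We also introduce the ring of polynomial functions on
\eqref{curve} and a residue:
\begin{equation}
\AA=\R[\mu]\oplus\nu\R[\mu],\qquad
\Res a=\res_{z=0}\,a\vartheta,\qquad
\vartheta=-\frac{d\mu}{2\nu}=\big(1+\tfrac12z^2\tr J+\cdots\big)dz .
\end{equation}

\begin{lemma}\label{algebra}
(i) $\g_+$ is a Lie subalgebra and an $\AA$-module.
(ii) For every geometry, the substitution $\mu\to\mu_0$, $L\to L_0$ is a Lie
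algebra homomorphism $a\mapsto a^\circ$ on $\g_+$, and
$(fa)^\circ=f(\mu_0,\nu_0)a^\circ$ for $f\in\AA$.
(iii) $\Res f=0$ for $f\in\AA$. For $a\in\R^3$ and any vector series $b$,
$\Res\langle a,b\rangle$ is the coefficient of $z$ in $a\cdot b_-$.
\end{lemma}

\begin{proof}
For $a,b\in\R^3$, the identities \eqref{ids} give
\[
[a,Lb]=Ka\wedge b,\quad [La,Lb]=LK(a\wedge b),\quad
\nu a=LKa,\quad \nu La=(\cof K)a .
\]
The matrices $K$ and $\cof K$ are polynomial in $\mu$, and the same identities
hold in every geometry. This proves (i) and (ii).
For a polynomial $p$, the form $p(\mu)\vartheta$ has only even powers of $z$,
and $\nu p(\mu)\vartheta$ is exact. So $\Res$ vanishes on $\AA$. Finally,
$\langle a,b_+\rangle\in\AA$ since $KL=\nu$, while $K=z^{-2}+O(1)$.
\end{proof}

We next solve the structure equation for the velocity of the curve.

\begin{lemma}\label{inverse}
For each tangent vector $X$, the equation $\D h=X$ has a solution
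$h(X)=\sum_{j\ge1}z^jh_j$ with $h_j\in\V$, and it has no other Laurent series
solution with coefficients in $\V$. For a smooth family $S(s_1,s_2)$ in $\M$,
the series $h^{(i)}=h(\partial_iS)$ satisfy
\begin{equation}\label{flat}
\partial_1h^{(2)}-\partial_2h^{(1)}+[h^{(1)},h^{(2)}]=0 .
\end{equation}
\end{lemma}

\begin{proof}
The equation is $S\wedge h=L^{-1}(X-h_x)$. Its coefficients read
$S\wedge h_j=\rho_j$, where
\[
\rho_1=X,\quad \rho_2=-h_{1x},\quad \rho_3=-h_{2x}+CX,\quad
\rho_4=-h_{3x}-Ch_{1x},\quad\ldots
\]
In general $\rho_{j+1}+h_{jx}$ is a combination of $X$ and the $h_{ix}$ with
$i<j$, with constant matrix coefficients. Suppose $\rho_j\in\Sch^3$ and
$S\cdot\rho_j=0$. Then $h_j=\rho_j\wedge S+\varphi_jS$, and the condition
$S\cdot\rho_{j+1}=0$ prescribes $\varphi_{jx}\in\Sch$. This determines
$\varphi_j\in\B$ and continues the induction.

The lowest coefficient of a solution of $\D h=0$ is $\varphi S$ with
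$\varphi_x=0$. If $\varphi\in\B$ then $\varphi=0$, which gives uniqueness.

Differentiating $\D h^{(2)}=\partial_2S$ gives
$\D\partial_1h^{(2)}+[\D h^{(1)},h^{(2)}]=\partial_1\partial_2S$.
Antisymmetrizing shows that $\D$ annihilates the left side of \eqref{flat}.
That side has coefficients in $\V$, so it vanishes.
\end{proof}

The first two coefficients are
\begin{equation}\label{h12}
\begin{aligned}
h_1&=X\wedge S+\varphi_1S,&
\varphi_1&=D_x^{-1}\big(S\cdot(S_x\wedge X)\big),\\
h_2&=\Pi X_x+\varphi_1S\wedge S_x+\varphi_2S,\qquad&
\varphi_2&=D_x^{-1}(S_x\cdot X_x-JS\cdot X).
\end{aligned}
\end{equation}

For $f\in\AA$ define
\begin{equation}\label{Rf}
R_fX=\D\big(fh(X)\big)_-=fX-\D\big(fh(X)\big)_+ .
\end{equation}
The first expression has no negative powers of $z$, and the second lies in
$\g_+$. Hence $R_fX$ does not depend on $z$. It equals $S\wedge b$, where
$b\in\V$ is the coefficient of $z$ in $(fh(X))_-$, so it is a tangent vector.
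By uniqueness,
\begin{equation}\label{hR}
h(R_fX)=\big(fh(X)\big)_- .
\end{equation}
From $(\mu h)_+=Lh_1+h_2$ and
$(\nu h)_+=\mu h_1+Lh_2+h_3-\frac12(\tr J)h_1$ we get
\begin{equation}\label{Rmunu}
R_\mu X=-h_{2x}+JS\wedge h_1,\qquad
R_\nu X=-\big(h_3-\tfrac12(\tr J)h_1\big)_x+JS\wedge h_2 .
\end{equation}
These are the recursion operators of \cite{BarFokPap} and \cite{DemSok},
respectively.

The same series gives a family of two-forms on $\M$:
\begin{equation}\label{forms}
\Omega(X,Y)=\iint\langle X,h(Y)\rangle\,dxdy,\qquad \omega_f=\Res(f\Omega).
\end{equation}
Lemma~\ref{algebra}(iii) and \eqref{hR} show that
\begin{equation}\label{omegaR}
\omega_1(X,Y)=\iint S\cdot(X\wedge Y)\,dxdy,\qquad
\omega_f(X,Y)=\omega_1(X,R_fY).
\end{equation}
Put $P_1=-S\wedge$ and $P_f=R_fP_1$. For a functional $H$ with a smooth tangent
gradient $\delta H/\delta S$, the field $X^H=P_1(\delta H/\delta S)$ is
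characterized by $\delta H=\omega_1(X^H,\delta S)$. The bracket associated with
$P_f$ is $\{H,H'\}_f=\omega_f(X^H,X^{H'})$.

\begin{theorem}\label{operators}
(i) $R_1$ is the identity and $R_fR_g=R_{fg}$ for all $f,g\in\AA$.

(ii) Every $\omega_f$ is a closed two-form, and the $P_f$ are mutually
compatible Hamiltonian operators.

(iii) Take any geometry for $J$ in which $e$ is an eigenvector of $L_0$, and put
$\check L_0=-L_0^T$. Then the second Hamiltonian operator of the
Landau-Lifshitz model is given by the structure operators \eqref{Aop} as
\begin{equation}\label{factor}
P_\mu-\mu_0P_1=\A_{L_0}\,P_1\,\A_{\check L_0}^{\,*},
\end{equation}
where $*$ denotes the $L^2$ adjoint on tangent fields.
\end{theorem}

\begin{proof}
(i) Since $f\g_+\subset\g_+$, we have $(f(gh)_-)_-=(fgh)_-$. Now use \eqref{hR}.

(ii) Invariance gives
$\langle X,h(Y)\rangle+\langle Y,h(X)\rangle=D_x\langle h(X),h(Y)\rangle$.
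A product of two functions in $\B$ has equal limits at $x=\pm\infty$, so
$\Omega$ is skew. For a family $S(s_1,s_2,s_3)$, skewness and \eqref{flat} give
\begin{align*}
2\,d\Omega(\partial_1,\partial_2,\partial_3)
&=\sum_{i,j,k}\epsilon_{ijk}\iint\langle\partial_jS,\partial_ih^{(k)}\rangle\,dxdy
=\sum_{\rm cyclic}\iint\langle\D h^{(1)},[h^{(2)},h^{(3)}]\rangle\,dxdy\\
&=\iint D_x\langle h^{(1)},[h^{(2)},h^{(3)}]\rangle\,dxdy=0 .
\end{align*}
Hence every $\omega_f$ is closed. The Jacobi identity for $P_f$ follows from the
closedness of $\omega_1,\omega_f,\omega_{f^2}$, as recalled in
appendix~\ref{AppB}. Compatibility holds because $P_f$ is linear in $f$.

(iii) Given a tangent field $\xi$, put $X=S\wedge\xi=-P_1\xi$ and $h=h(X)$.
Then $h_1=\xi+SD_x^{-1}(S_x\cdot\xi)$. Integration by parts in \eqref{Aop} gives
$\A_{\check L_0}^{\,*}\xi=-h_{1x}+S\wedge L_0h_1$. Using $S\wedge h_2=-h_{1x}$,
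we find
\[
u:=P_1\A_{\check L_0}^{\,*}\xi=\Pi(h_2+L_0h_1).
\]
On the other hand, Lemma~\ref{algebra}(ii) applied to \eqref{Rf} gives
\[
(R_\mu-\mu_0)X=-\D_0(h_2+L_0h_1).
\]
Here $h_2+L_0h_1=u+aS$ lies in $\V$, so $a\in\B$. The left side is orthogonal to
$S$, which forces $a=D_x^{-1}(\mathbf{k}\cdot u)$. Thus the right side is
$-\A_{L_0}u$, and \eqref{factor} follows.
\end{proof}

{\bf Remark:}
The condition on $e$ is automatic when $J$ has distinct eigenvalues, and in
every geometry it can be met by a choice of $e$. The matrix $\check L_0$ defines
a geometry for $J$ at the conjugate point $(\mu_0,-\nu_0)$. In the unimodular
case this is the same group with its frame reversed. In Euclidean and hyperbolic
space $\check L_0=L_0$, and \eqref{factor} is the push-forward of the
Marsden-Weinstein structure on curves \cite{MarWei}.

\section{Geometric hierarchy of 1+1 vector models}

The 1+1 hierarchy is known \cite{Skl,Fuc,Hol}. We derive it here in the
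normalization needed to compare it with the 2+1 flows. Put
\begin{equation}
\E=\tfrac12\big(|S_x|^2-S\cdot JS+J_3\big),\qquad
\sigma=S\cdot(S_x\wedge S_y),
\end{equation}
so that $E=\iint\E\,dxdy$ is the energy of \eqref{LL} and
$N=\frac1{4\pi}\iint\sigma\,dxdy$ is the degree, or skyrmion number, of $S$.

Solve $\D Q=0$ for $Q=S+zQ_1+\cdots$ by the recursion of Lemma~\ref{inverse},
but integrate from $x=-\infty$. Then $\langle Q,Q\rangle$ is independent of $x$,
so
\[
Q\cdot(1-z^2J)Q=1-z^2J_3 .
\]
This expresses $S\cdot Q_j$ polynomially in the lower coefficients. By
induction, each $Q_j$ with $j\ge1$ is a polynomial in $S,S_x,\ldots$ that
vanishes at $S\equiv e$, and hence lies in $\Sch^3$. In particular,
$Q_1=S\wedge S_x$ and $S\cdot Q_2=-\E$. For any variation of $S$, the operator
$\D$ annihilates $\delta Q+[h(\delta S),Q]$. By Lemma~\ref{inverse},
\begin{equation}\label{varQ}
\delta Q=[Q,h(\delta S)] .
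\end{equation}

The scalar series $\psi$ with $\psi e\in\g_+$ form the $\AA$-module
\begin{equation}
\BB=\R[\mu]\oplus\ell\,\R[\mu],\qquad \ell=w_1w_2/w_3,
\end{equation}
in which $\nu=(\mu-J_3)\ell$ and $\nu\ell=(\mu-J_1)(\mu-J_2)$.
For $\psi\in\BB$ put
\begin{equation}
Y_\psi=\D(\psi Q)_+=-\D(\psi Q)_- .
\end{equation}
The series $(\psi Q)_-=(\psi(Q-e))_-$ has Schwartz coefficients. As with
\eqref{Rf}, $Y_\psi$ is therefore a tangent vector, it is local, and
\begin{equation}\label{hY}
h(Y_\psi)=-(\psi Q)_-,\qquad R_fY_\psi=Y_{f\psi}.
\end{equation}
We have $Y_1=S_x$. Since $(\ell Q)_+=S\wedge S_x+LS$, the flow $S_t=Y_\ell$ is
\eqref{LL}.

Define a power series $\I(z)$ and functionals $I_\psi$ by
\begin{equation}\label{Idef}
\I(0)=-\iint y\sigma\,dxdy,\quad
\frac{d\I}{dz}=\frac{1}{z^3w_3}\iint(1-S\cdot Q)\,dxdy,\quad
I_\psi=\Res(\psi w_3\I).
\end{equation}
Then $I_\ell=E$. With
\begin{equation}
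\chi(\psi)=\Res(\psi w_3),
\end{equation}
the difference $I_\psi-\chi(\psi)\I(0)$ is the integral of a polynomial in
$S,S_x,\ldots$ with constant coefficients. We call $I_\psi$ {\em local} if
$\chi(\psi)=0$.

\begin{proposition}\label{1D}
For $\psi,\psi'\in\BB$ and $g\in\AA$,
\[
Y_{g\psi}=P_g(\delta I_\psi/\delta S),\qquad \{I_\psi,I_{\psi'}\}_g=0 .
\]
In each geometry for $J$, the model $S_t=Y_\psi$ is induced by the local
non-stretching curve flow $r^{-1}r_t=((\psi Q)_+)^\circ$.
\end{proposition}

\begin{proof}
By \eqref{hY} and Lemma~\ref{algebra}(iii),
$\omega_1(Y_\psi,X)=\Res\big(\psi\iint\langle X,Q\rangle dxdy\big)$.
In appendix~\ref{AppC} we show that
\begin{equation}\label{varI}
w_3\,\delta\I=\iint\langle\delta S,Q\rangle\,dxdy .
\end{equation}
So $\delta I_\psi=\omega_1(Y_\psi,\delta S)$, which with \eqref{hY} gives the
first claim. The second holds because
$\langle Y_{g\psi'},Q\rangle=-D_x\langle(g\psi'Q)_-,Q\rangle$ has zero integral.
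The last follows from Lemma~\ref{algebra}(ii).
\end{proof}

\section{2+1 vector models and dynamical maps}

For $f\in\AA$ consider the vector model
\begin{equation}\label{2D}
S_t=X_f:=R_fS_y .
\end{equation}
If $f$ has a pole of order $n$, the recursion in Lemma~\ref{inverse} shows that
the linearization of $X_f$ at $S=e$ has a nonzero multiple of
$(e\wedge D_x)^nS_y$ as its leading term. So there is one independent flow for
each $n=0,2,3,4,\ldots$.

The Hamiltonians are generated by the series
\begin{equation}\label{Gamma}
\Gamma(z)=\lim_{\Lambda\to\infty}\iint_{|x|<\Lambda}S\cdot h(S_y)\,dxdy
=-\iint x\,D_x\big(S\cdot h(S_y)\big)dxdy .
\end{equation}
The limit exists, and the two expressions agree, because the coefficients of
$S\cdot h(S_y)$ lie in $\B$. As $\Res f=0$, there is a unique Laurent series
$F_f$ without constant term such that $dF_f=f\vartheta$. Define
\begin{equation}\label{Hf}
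H_f=\tfrac12\,\res_{z=0}\,F_f\,\Gamma\,d\mu .
\end{equation}

\begin{theorem}\label{main}
Let $J$ be arbitrary, $f,f',g\in\AA$ and $\psi\in\BB$. The following hold on
$\M$.

(i) The models \eqref{2D} are multi-Hamiltonian:
\begin{equation}\label{multi}
X_{fg}=P_g(\delta H_f/\delta S).
\end{equation}
In particular, $X_f=P_1(\delta H_f/\delta S)=P_f(\delta H_1/\delta S)$.

(ii) The Poisson brackets of the Hamiltonians are
\begin{equation}\label{PB}
\{H_f,H_{f'}\}_g=0,\qquad \{I_\psi,H_f\}_g=4\pi N\,\chi(fg\psi).
\end{equation}

(iii) All of the vector fields $X_f$ and $Y_\psi$ commute, and each $R_g$ is
invariant under each of them, so it is a recursion operator.

(iv) The model \eqref{2D} is equivalent to the zero-curvature equation
\begin{equation}\label{Lax}
S_t-fS_y+\D W_f=0,\qquad W_f=\big(fh(S_y)\big)_+ .
\end{equation}
\end{theorem}

\begin{proof}
(i) In appendix~\ref{AppC} we prove the identity
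\begin{equation}\label{varGamma}
\tfrac12\frac{d\mu}{dz}\,\delta\Gamma=\frac{d}{dz}\Omega(\delta S,S_y).
\end{equation}
Multiply by $F_f$, take the residue, and integrate by parts in $z$. This gives
\[
\delta H_f=-\omega_f(\delta S,S_y)=\omega_1(X_f,\delta S).
\]
Hence $X_f=P_1(\delta H_f/\delta S)$, and applying $R_g$ yields \eqref{multi}.

(ii) By \eqref{omegaR} and the skewness of $\omega_f$, each $R_f$ is symmetric
with respect to $\omega_1$. Therefore
$\{H_f,H_{f'}\}_g=\omega_{ff'g}(S_y,S_y)=0$. Likewise
$\{I_\psi,H_f\}_g=\omega_1(Y_{fg\psi},S_y)$, which is the variation of
$I_{fg\psi}$ under $\delta S=S_y$. All coefficients of $\I$ other than $\I(0)$
are invariant under translation in $y$. The variation of $\I(0)$ is
$-\iint y\sigma_y\,dxdy=4\pi N$. This proves \eqref{PB}.

(iii) The form $\omega_1$ is closed and has trivial kernel. So two Hamiltonian
vector fields commute whenever the bracket of their Hamiltonians is locally
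constant. This is the case by (ii) and Proposition~\ref{1D}. Next,
$\omega_g(X_f,\cdot)=dH_{fg}$ and $\omega_g(Y_\psi,\cdot)=dI_{g\psi}$. Since
$\omega_g$ is closed, these fields preserve every $\omega_g$, and hence $R_g$.

(iv) This is \eqref{Rf} with $X=S_y$.
\end{proof}

{\bf Ex. 1}:
For $f=1$ the flow is translation in $y$, and $H_1=\iint x\sigma\,dxdy$. This
and $\I(0)$ are the momenta of Papanicolaou and Tomaras \cite{PapTom}.

{\bf Ex. 2}:
For $f=\mu$, equations \eqref{h12} and \eqref{Rmunu} give the anisotropic 2+1
mKdV model
\begin{equation}\label{mkdv}
\begin{aligned}
-S_t={}&S_{xxy}+\big((S_x\cdot S_y+m)S+vS\wedge S_x\big)_x\\
&+vS\wedge JS-(S\cdot JS)S_y+(S_y\cdot JS)S,
\end{aligned}
\end{equation}
where $v=D_x^{-1}\sigma$ and $m=D_x^{-1}\E_y$. Its Hamiltonian, computed in
appendix~\ref{AppC}, is
\begin{equation}\label{Hmu}
H_\mu=\tfrac12\iint\Big((S\wedge JS)\cdot S_y-S\cdot(S_x\wedge S_{xy})
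-2v\E+(J_1+J_2)\,x\sigma\Big)dxdy .
\end{equation}
Regard $S$ as a map $\gamma$ into ${\rm S}^2$, with covariant derivative
$\nabla$, complex structure $*$ and potential $\Phi=S\cdot JS$. Then
\eqref{mkdv} becomes the dynamical map equation
\begin{equation}
-\gamma_t=\nabla_x^2\gamma_y+m\gamma_x+\sigma\,{*\gamma_x}
+v\,{*\big(\nabla_x\gamma_x+\tfrac12{\rm grad}\,\Phi\big)}-\Phi\gamma_y .
\end{equation}

{\bf Ex. 3}:
For $f=\nu$, the second operator in \eqref{Rmunu} gives a fourth-order 2+1
Schr\"odinger map equation, with leading term $-S\wedge S_{xxxy}$.

{\bf Remark:}
When $J=0$, the series $z^{-1}$ also preserves $\g_+$, and
$R_{1/z}X=-h_{1x}$ is the operator in \eqref{iso}. So \eqref{2D} with $f=z^{-n}$
is the hierarchy of \cite{AncMyr}. Theorem~\ref{main} covers all $n\ge2$.
For $n=1$, which is the Myrzakulov-I equation, $\Res f\ne0$ and \eqref{Hf} does
not apply. That flow has a non-polynomial Hamiltonian density \cite{AncMyr}.

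When $J$ is not a multiple of the identity, there is no $n=1$ equation of the
form \eqref{Lax} with $W_f$ in $\g_+$. Indeed, such an equation requires
$f\R^3\subset\g_+$. Writing $f=a+\nu b$ with $a,b$ even series, this says that
$a$ and all of the $(\mu-J_i)b$ are polynomials in $\mu$. Two different $J_i$
then force $f\in\AA$.

\medskip
We now evaluate the second bracket in \eqref{PB}. By definition, $\chi(\psi)$ is
the constant term of $\psi\,[(1-J_1z^2)(1-J_2z^2)]^{-1/2}$. Use the expansion in
$z$ of
\[
\frac1\pi\int_0^\pi\frac{d\theta}{1-z^2\mu(\theta)}
=\frac{1}{\sqrt{(1-J_1z^2)(1-J_2z^2)}},\qquad
\mu(\theta)=\frac{J_1+J_2}2+\frac{J_1-J_2}2\cos\theta ,
\]
together with the fact that $\ell$ is odd in $z$. For polynomials $p,q$ in $\mu$
this gives
\begin{equation}\label{chi}
\chi(p+\ell q)=\frac1\pi\int_0^\pi p(\mu(\theta))\,d\theta .
\end{equation}

\begin{corollary}\label{drift}
Let $S(t)$ be a smooth curve in $\M$ that solves \eqref{2D}.

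(i) The quantities $N$, $H_g$ and $I_\psi-4\pi N\chi(f\psi)\,t$ are constants of
motion, for all $g\in\AA$ and $\psi\in\BB$.

(ii) If $J_1=J_2$ or $N=0$, every local $I_\psi$ is conserved. If $J_1\ne J_2$,
$N\neq0$ and $f$ is not constant, some local $I_\psi$ is not conserved.

(iii) For $f=\nu$,
\begin{equation}\label{dE}
\frac{dE}{dt}=-\frac\pi2\,(J_1-J_2)^2N .
\end{equation}
If in addition $J_3\ge J_1,J_2$ and $J_1\neq J_2$, a solution on $[0,T]$ with
$N>0$ must have
\[
T\le\frac{2E(0)}{\pi(J_1-J_2)^2N}.
\]
For $N<0$ the same bound, with $|N|$, holds backward in time.
\end{corollary}

\begin{proof}
Part (i) is \eqref{PB}. For (ii), write $f=a+\nu b$ and $\psi=p+\ell q$, with
$a,b,p,q$ polynomials in $\mu$. By \eqref{chi}, $\chi(f\psi)$ is the mean over
$\theta$ of $ap+(\mu-J_1)(\mu-J_2)bq$. If $J_1=J_2$, this equals
$a(J_1)\chi(\psi)$. Suppose instead that $J_1\ne J_2$ and that $\chi(f\psi)=0$
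whenever $\chi(\psi)=0$. Then there is a constant $c$ with $\chi((f-c)\psi)=0$
for all $\psi$. The choices $\psi=a-c$ and $\psi=\ell b$ give $a=c$ and $b=0$.

For (iii), $E=I_\ell$, and $\chi(\nu\ell)$ is the mean of
$-\frac14(J_1-J_2)^2\sin^2\theta$, which is $-\frac18(J_1-J_2)^2$. The bound on
$T$ follows because $\E\ge0$ when $J_3$ is the largest eigenvalue.
\end{proof}

{\bf Remark:}
The case $f=g=\psi=1$ of \eqref{PB} is the known non-commutativity of the two
momenta of a skyrmion \cite{PapTom,WatMur}. If $J_1=J_2$, the pairing
$(f,\psi)\mapsto\chi(f\psi)$ has rank one, so this is the only central term.
If $J_1\neq J_2$, the pairing is positive definite on $\R[\mu]$ by \eqref{chi}.
The Hamiltonians then generate an infinite-dimensional Heisenberg algebra in each
sector with $N\ne0$.

\section{Geometric formulation}

The models \eqref{2D} describe motions of surfaces in $G$ that are foliated by
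non-stretching $x$-coordinate lines. We allow these surfaces to have singular
points.

\begin{theorem}\label{surfaces}
Let $G$ be any geometry for $J$, let $f\in\AA$, and put $c=f(\mu_0,\nu_0)$.
Let $S(t)$ be a smooth curve in $\M$, defined on an interval containing $0$.
Then $S$ solves \eqref{2D} iff there is a surface flow $r(t,x,y)$ in $G$ with
\begin{equation}\label{surfaceflow}
r^{-1}r_x=S,\qquad r^{-1}r_t=c\,r^{-1}r_y-W_f^\circ .
\end{equation}
The curve $r(0,0,y)$ can be chosen freely, and it determines $r$.
\end{theorem}

\begin{proof}
Lemma~\ref{algebra}(ii) applied to \eqref{Rf} gives
$X_f=cS_y-\D_0W_f^\circ$. So \eqref{2D} is equivalent to
$(\partial_t-c\partial_y)S=-\D_0W_f^\circ$. On each plane $y+ct={\rm const.}$,
this is the structure equation \eqref{structure}, which is the integrability
condition for \eqref{surfaceflow}. Each such plane meets the line $t=x=0$ once.
\end{proof}

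{\bf Ex.}
For $f=\mu-\mu_0$ we have $c=0$, and the surface moves by
\[
-r^{-1}r_t=S_{xy}+(S_x\cdot S_y+m)S+vS\wedge S_x+L_0(S_y\wedge S+vS).
\]
In Euclidean space the last term is absent, and this is the mKdV surface flow of
\cite{AncMyr}.

{\bf Remark:}
For a surface in $G$, the vector $r^{-1}r_y$ solves $\D_0(r^{-1}r_y)=S_y$.
Thus $h(S_y)$ is its formal counterpart, and $S\cdot h(S_y)$ corresponds to the
inner product of $r_x$ and $r_y$. In this sense all of the Hamiltonians
\eqref{Hf} are generated by the off-diagonal coefficient of the first
fundamental form.

\section{Concluding remarks}

Two questions are not addressed here.

First, we have not studied the Cauchy problem for \eqref{2D}.
Theorem~\ref{main} concerns vector fields on $\M$, and Corollary~\ref{drift}
applies to a solution for as long as it stays in $\M$. It would be of interest to
identify how a solution leaves $\M$ before the time allowed by \eqref{dE}. The
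overturning of solitons described in \cite{Bog} is a natural candidate.

Second, Theorem~\ref{classify} assumes that the ambient space is a group.
Homogeneous spaces with isotropy, and spin vectors of higher rank, may give
further geometric realizations. In higher rank the nonlocal terms take values in
a non-abelian algebra, so the boundary conditions of section~III would have to be
modified.

\appendix

\section{Proof of Theorem~\ref{classify}}\label{AppA}

Suppose $G$ is admissible and \eqref{JK} holds. For $h$ given by \eqref{LLflow},
the first identity in \eqref{ids} yields
\[
\D h=S\wedge S_{xx}+LS_x-LS_x+KS\wedge S=S\wedge(S_{xx}+JS).
\]

Conversely, suppose $\D h=S\wedge(S_{xx}+JS)$ identically. If $h$ has order
$j\ge2$, the coefficient of the $(j+1)$-th derivative of $S$ in $\D h$ must
vanish, so the order of $h$ can be lowered. Thus $h=h(S,S_x)$, and comparing the
terms in $S_{xx}$ gives $h=S\wedge S_x+b(S)$. What remains is
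\[
b'(S)S_x-LS_x+L(S\wedge b)=S\wedge JS .
\]
The terms linear in $S_x$ give $b=LS+c$ for a constant $c$. The parts of the
remaining equation that are odd and even in $S$ give
\begin{equation}\label{quad}
L(S\wedge c)=0,\qquad L(S\wedge LS)=S\wedge JS .
\end{equation}
By homogeneity these hold for all $S\in\R^3$. The first says that $c$ is
central. Take the dot product of the second with $S$ and use $L_s\lambda=0$:
\[
0=L^TS\cdot(S\wedge LS)=2L_sS\cdot\big(S\wedge(\lambda\wedge S)\big)
=-2(\lambda\cdot S)(S\cdot L_sS).
\]
One of the two polynomial factors must vanish identically, so $G$ is admissible.
Now \eqref{ids} turns \eqref{quad} into $S\wedge(J+K)S=0$ for all $S$, which is
\eqref{JK}. This proves (i).

If $J$ has distinct eigenvalues, $K=\mu-J$ has rank at least two. Hence
$\nu L=\cof K\neq0$. So $\nu\ne0$, $L=\nu K^{-1}$, and \eqref{curve} holds.
Conversely, at such a point of the curve, $L=\nu K^{-1}$ is symmetric and
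$\cof L=K$. The Killing form $-2K$ is negative definite on the unbounded
component and is nondegenerate and indefinite on the oval. This proves (ii).

\section{The Jacobi identity}\label{AppB}

The argument is standard in finite dimensions \cite{MagMor}. We give a version
that does not invert $R_f$. In this appendix, brackets denote commutators of
vector fields. Write $R=R_f$, let $a,b,c$ be Hamiltonian vector fields for
$\omega_1$, and let $\sum$ denote the cyclic sum over them. The Jacobi identity
for $\{\ ,\ \}_f$ is the vanishing of $\mathcal{J}=\sum(Ra)\,\omega_f(b,c)$. Put
\[
T=\sum a\,\omega_{f^2}(b,c),\qquad
T'=\sum\big(\omega_1([Ra,b],Rc)-\omega_1([Ra,c],Rb)\big).
\]
Closedness of $\omega_{f^2}$ gives $T=\sum\omega_{f^2}([a,b],c)$. Expanding
$\sum d\omega_f(Ra,b,c)=0$ then gives $\mathcal{J}+2T-T'-T=0$. Since $b$
preserves $\omega_1$,
\[
b\,\omega_{f^2}(c,a)=b\,\omega_1(Rc,Ra)
=\omega_1([Ra,b],Rc)-\omega_1([Rc,b],Ra).
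\]
The cyclic sum of this is $T=T'$. Hence $\mathcal{J}=0$.

\section{Hamiltonians of the 1+1 and 2+1 flows}\label{AppC}

The matrix $w$ satisfies $w[a,b]=wa\wedge wb$ and
$\langle a,b\rangle=wa\cdot wb$, so it removes the $z$-dependence from the
bracket and the form. Put
\[
U=wS,\qquad V=wh(S_y),\qquad Z=wh(\delta S),\qquad q=wQ/w_3,
\]
and $d_x=\partial_x+U\wedge$, $d_y=\partial_y+V\wedge$. Lemma~\ref{inverse} and
\eqref{varQ} give
\[
d_xV=U_y,\quad d_xZ=\delta U,\quad d_xq=0,\quad
\delta V=d_yZ,\quad \delta q=q\wedge Z .
\]
Differentiating the first and third of these in $z$ gives
\[
d_xV_z=d_yU_z,\qquad d_xq_z=-U_z\wedge q .
\]
Also $U_z\cdot wa=\frac12\mu_z\,S\cdot a$ for any $a$, because $w^2=\mu-J$.

{\em Proof of \eqref{varI}.}
From the relations above,
\[
\delta(U_z\cdot q)-\partial_z(\delta U\cdot q)
=U_z\cdot(q\wedge Z)-q_z\cdot d_xZ=-\partial_x(q_z\cdot Z).
\]
The coefficients of $q_z$ are Schwartz functions, so the right side integrates to
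zero. Hence $\delta\I$ and $w_3^{-1}\iint\langle\delta S,Q\rangle dxdy$ have the
same $z$-derivative. The constant term of the latter is
$\iint\delta S\cdot(S\wedge S_x)dxdy$. This equals $\delta\I(0)$, because
\[
\delta\sigma=\partial_x\big(S\cdot(\delta S\wedge S_y)\big)
+\partial_y\big(S\cdot(S_x\wedge\delta S)\big).
\]

{\em Proof of \eqref{varGamma}.}
In the same way,
\[
\delta(U_z\cdot V)-\partial_z(\delta U\cdot V)
=U_z\cdot d_yZ-V_z\cdot d_xZ
=\partial_y(U_z\cdot Z)-\partial_x(V_z\cdot Z).
\]
Integrate over $|x|<\Lambda$ and let $\Lambda\to\infty$. The first term on the
right contributes nothing, since $Z$ decays in $y$. The second contributes
nothing in the limit, since $V_z$ and $Z$ each have opposite limits at
$x=\pm\infty$. The left side gives
$\frac12\mu_z\delta\Gamma-\partial_z\Omega(\delta S,S_y)$. Here $\delta$
commutes with the limit by the second expression in \eqref{Gamma}.

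{\em Derivation of \eqref{Hmu}.}
Write $\Gamma=\sum z^j\Gamma_j$. Since
$F_\mu=-z^{-1}+\frac12z\,\tr J+O(z^3)$, we have
$H_\mu=\Gamma_3-\frac12(\tr J)\Gamma_1$, with $\Gamma_1=-\iint x\sigma\,dxdy$.
For $X=S_y$, the condition $S\cdot\rho_4=0$ in Lemma~\ref{inverse} gives
$\varphi_{3x}=JS\cdot h_{1x}+(S\wedge S_x)\cdot\rho_3$. Put $b=S\wedge JS$ and
$\nabla_x=\Pi D_x$. Substituting \eqref{h12}, we get
\begin{align*}
\varphi_{3x}={}&-(v\E)_x+\tfrac12J_3\sigma
-\big((S\wedge S_x)\cdot\nabla_x^2S_y+\tfrac12\sigma|S_x|^2\big)\\
&+\big(b\cdot S_{xy}-(S\wedge S_x)\cdot JS_y
+\tfrac12(\tr J-S\cdot JS)\sigma\big).
\end{align*}
The two large parentheses are, respectively,
\[
\tfrac12\partial_x\big(S\cdot(S_x\wedge S_{xy})\big)
+\tfrac12\partial_y\big(S\cdot(S_x\wedge S_{xx})\big)
\qquad\text{and}\qquad
\tfrac12\partial_x(b\cdot S_y)+\tfrac12\partial_y(b\cdot S_x).
\]
Inserting these into $\Gamma_3=-\iint x\varphi_{3x}\,dxdy$ and integrating by
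parts gives \eqref{Hmu}.

\end{document}
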